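\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Malgrange's Approximation Theorem on Nilpotent Lie Groups\\ and the Completeness of Spherical Harmonics}
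\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\section*{Abstract}
Given a simply connected nilpotent Lie group, we consider an arbitrary system of left-invariant differential equations on it. We prove that: i) the system is solvable in entire functions under its compatibility conditions, and its entire solutions are dense among its smooth or distribution solutions; ii) its polynomial solutions are dense if the system is homogeneous, or if it consists of a sub-Laplacian; iii) on every stratified group, the harmonic polynomials are dense in $L^s$ of the unit sphere of every continuous homogeneous gauge, for $1\leqslant s<\infty$. The last statement, known for the Kor\'anyi sphere of the Heisenberg group by work of Greiner and Koornwinder, shows that the harmonic-density condition left open by Maiale always holds.
\end{small}

\section{Introduction}

Let $P$ be a system of differential operators with constant coefficients on $\R^n$. By classical theorems of B.~Malgrange~\cite{Malgrange}, L.~Ehrenpreis~\cite{Ehrenpreis} and V.~P.~Palamodov~\cite{Palamodov}, the equation $Pu=f$ can be solved whenever $f$ satisfies the algebraic compatibility conditions, and every solution of $Pu=0$ is a limit of sums of exponential-polynomial solutions. If $P$ is homogeneous, polynomial solutions suffice. The proofs rest on the division of Fourier--Laplace transforms by polynomials.

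Suppose now that $P$ is a left-invariant system on a simply connected nilpotent Lie group $G$. Then this method is no longer available, and the existence theorem is false, since H.~Lewy's operator~\cite{Lewy} is left-invariant and homogeneous on the Heisenberg group. The following questions remain:
\begin{itemize}
\item is $Pu=f$ globally solvable for a dense class of compatible data?
\item is every solution of $Pu=0$ a limit of analytic solutions?
\item if $P$ is homogeneous, is every solution a limit of polynomial solutions?
\item if $P$ is the sub-Laplacian of a stratified group, do the harmonic polynomials form a complete system on the unit sphere of a homogeneous gauge?
\end{itemize}
Hypoellipticity does not reduce the last three questions to a Taylor expansion, because harmonic functions on a stratified group need not be analytic.

For the second question there are local results. M.~S.~Baouendi and F.~Treves proved approximation theorems for locally integrable systems of complex vector fields~\cite{BT1} and for analytic equations with a non-characteristic hypersurface~\cite{BT2}. The fourth question goes back to the spherical harmonics introduced by P.~C.~Greiner~\cite{Greiner} on the Heisenberg group. P.~C.~Greiner and T.~H.~Koornwinder~\cite{GK} proved that they are complete on the Kor\'anyi sphere, using the solvability of the Dirichlet problem in the Kor\'anyi ball. For a general stratified group and a general gauge, F.~P.~Maiale~\cite{Maiale} recently constructed an orthogonal decomposition of the closed span of the harmonic polynomials in $L^2$ of the sphere. That this span is the whole space is a separate hypothesis in~\cite{Maiale}, called the harmonic-density condition $(HD)$, and it is verified there only for Kor\'anyi spheres.

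\smallskip

We answer all four questions in the affirmative, with no further assumption on the group, the system or the gauge. We call $(E)$ (`entire') and $(P)$ (`polynomial') the properties which correspond to the second and third questions.

The first part of the paper deals with arbitrary systems. We prove a division theorem with estimates in the enveloping algebra (Section~\ref{sec:division}). By duality, it gives a continuous solution operator on entire functions (Theorem~\ref{teo:solve}). We deduce that every system satisfies $(E)$ (Theorem~\ref{teo:E}) and that the range of $P$ is dense among the smooth compatible data (Corollary~\ref{cor:range}). Property $(P)$ follows for all homogeneous systems (Theorem~\ref{teo:P}) and for all sub-Laplacians, including the Laplacians of left-invariant Riemannian metrics (Corollary~\ref{cor:sub}).

Several ingredients of this part are classical. The division follows the scheme of C.~Riquier~\cite{Riquier} and H.~Grauert~\cite{Grauert}, with Gr\"obner bases of enveloping algebras as in J.~Apel and W.~Lassner~\cite{AL}. Entire functions on nilpotent groups were studied through norms on the enveloping algebra by R.~Goodman~\cite{Goodman}. The Gaussian smoothing of a truncated solution is the device of Baouendi and Treves. For a \emph{single homogeneous} equation, Theorem~\ref{teo:P} is close to what one gets by combining their local theory with dilations. The new point is that nilpotency makes one division procedure converge at all scales (Proposition~\ref{prop:division}). This allows overdetermined systems of any order, and it requires no dilations.

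The second part concerns sub-Laplacians. In Section~\ref{sec:runge} we prove a Runge theorem with harmonic polynomials. In Section~\ref{sec:HD} we prove $(HD)$ on every stratified group and for every gauge (Theorem~\ref{teo:HD}). The method of~\cite{GK} cannot be used here, since the Dirichlet problem in a gauge ball need not be solvable. We replace it with a symmetry argument, which shows that almost every point of the sphere is stable in the sense of M.~V.~Keldysh~\cite{Keldysh}.

\section{Definitions and Notation}

Throughout, $G$ is a connected, simply connected nilpotent Lie group of dimension $n\geqslant1$, with identity $e$ and Lie algebra $\gf$. We identify $G$ with $\gf$, and its complexification $G_\C$ with $\gf_\C$, through the exponential map. The product is then given by the Baker--Campbell--Hausdorff polynomial, and Lebesgue measure is a Haar measure. Polynomials on $G$ are polynomials on $\gf$. We denote by $\Oc$ the Fr\'echet space of entire functions on $G_\C$, embedded in $C^\infty(G)$ by restriction.

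The enveloping algebra $\Uf$ of $\gf_\C$ acts on $\Oc$, $C^\infty(G)$ and $\Dc'(G)$ by left-invariant differential operators. Our convolution is $(\varphi*v)(x)=\int_G\varphi(xy^{-1})v(y)\,\mathrm{d}y$, so that $D(\varphi*v)=\varphi*Dv$ for $D\in\Uf$.

\begin{definition}
A \emph{system} is a matrix $P$ with $q$ rows, $p$ columns and entries in $\Uf$. It acts on columns $u=(u_1,\dots,u_p)$ of distributions, and $u$ is a \emph{solution} if $Pu=0$. We regard the elements of $\Uf^p$ and $\Uf^q$ as rows, and we put $I\coloneqq\{BP: B\in\Uf^q\}$, a left submodule of $\Uf^p$. A column $f$ of $q$ distributions is \emph{compatible} if $Bf=0$ for every $B\in\Uf^q$ such that $BP=0$.
\end{definition}

Clearly $Pu$ is compatible for every $u$.

\begin{definition}
A system satisfies property $(E)$ (resp.\ $(P)$) if its entire (resp.\ polynomial) solutions are dense both in its solutions in $C^\infty(G)^p$ and in its solutions in $\Dc'(G)^p$, for the respective topologies.
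\end{definition}

\begin{definition}
A basis $(X_1,\dots,X_n)$ of $\gf_\C$ is \emph{adapted} if
\[
[X_i,X_j]=\sum_{k>\max(i,j)}c_{ij}^kX_k\qquad(i,j=1,\dots,n).
\]
\end{definition}

By Engel's theorem, there is an adapted basis contained in $\gf$. Moreover, if $\xi\neq0$ is a linear form on $\gf_\C$ which vanishes on $[\gf,\gf]$, there is an adapted basis with $\xi(X_1)=1$ and $\xi(X_k)=0$ for $k\geqslant2$.

Given an adapted basis, the products $X^\alpha\coloneqq X_1^{\alpha_1}\cdots X_n^{\alpha_n}$, $\alpha\in\N^n$, form a basis of $\Uf$. The map $\Phi(z)\coloneqq\exp(z_1X_1)\cdots\exp(z_nX_n)$ is a polynomial bijection of $\C^n$ onto $G_\C$ with polynomial inverse (cf.~\cite[\S\,1.2]{CG}), and
\begin{equation}\label{eq:taylor}
\partial^\alpha(u\circ\Phi)(0)=(X^\alpha u)(e)\qquad(u\in\Oc).
\end{equation}

We fix positive real numbers $a_1,\dots,a_n,b_1,\dots,b_p$, linearly independent over $\mathbb{Q}$, such that $a_{k+1}\geqslant2a_k+1$ for $k<n$. For every adapted basis we then have
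\begin{equation}\label{eq:weights}
c_{ij}^k\neq0\implies a_k\geqslant a_i+a_j+1.
\end{equation}

Finally, a \emph{sub-Laplacian} is an operator $\Lc=-\sum_jY_j^2$, where the $Y_j$ are finitely many elements of $\gf$ which generate it as a Lie algebra. A function is \emph{harmonic} if it is annihilated by $\Lc$.

\section{Division in the Enveloping Algebra}\label{sec:division}

In this section and the next one, we fix a system $P$ and an adapted basis. We put $c\coloneqq1+\max_{i,j}\sum_k\abs{c_{ij}^k}$, and we always take $0<\varepsilon\leqslant\frac1{2c}$.

\begin{definition}
We endow $\Uf$ with the norms
\[
\norm[\Big]{\sum_\alpha t_\alpha X^\alpha}_\varepsilon\coloneqq\sum_\alpha\abs{t_\alpha}\,\abs{\alpha}!\,\varepsilon^{a\cdot\alpha}.
\]
We put $\norm{D}_\varepsilon\coloneqq\sum_i\varepsilon^{b_i}\norm{D_i}_\varepsilon$ for $D\in\Uf^p$, and $\norm{B}'_\varepsilon\coloneqq\sum_i\norm{B_i}_\varepsilon$ for $B\in\Uf^q$.
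\end{definition}

The first lemma says that right multiplication by a fixed element is almost commutative for these norms, uniformly in the order of the other factor.

\begin{lemma}\label{lem:comm}
For all $\beta,\gamma\in\N^n$,
\[
\norm{X^\beta X^\gamma-X^{\beta+\gamma}}_\varepsilon\leqslant\big((1+2c\varepsilon)^{\abs\gamma}-1\big)\norm{X^{\beta+\gamma}}_\varepsilon .
\]
In particular, $\norm{X^\beta X^\gamma}_\varepsilon\leqslant2^{\abs\gamma}\norm{X^{\beta+\gamma}}_\varepsilon$.
\end{lemma}

\begin{proof}
{\bf 1.} Say that a word in $X_1,\dots,X_n$ is \emph{almost ordered} if the deletion of one of its letters leaves a word with non-decreasing indices. Let $w$ be such a word, in which $X_k$ occurs $\alpha_k$ times. We claim that
\begin{equation}\label{eq:word}
\norm{w-X^\alpha}_\varepsilon\leqslant2c\varepsilon\norm{X^\alpha}_\varepsilon .
\end{equation}
We argue by induction on $\ell=\abs\alpha$, the case $\ell=1$ being trivial. Move the exceptional letter $X_j$ to its place by at most $\ell-1$ transpositions of adjacent letters. A transposition with a letter $X_i$ produces a term $\pm\sum_kc_{ij}^kw_k$, where $w_k$ is obtained by replacing the two letters with $X_k$. Deleting this $X_k$ leaves an ordered word, so $w_k$ is almost ordered, of length $\ell-1$. If $\alpha'$ is its multi-index and $c_{ij}^k\ne0$, the inductive hypothesis and~\eqref{eq:weights} give
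\[
\norm{w_k}_\varepsilon\leqslant2\norm{X^{\alpha'}}_\varepsilon\leqslant\frac{2\varepsilon}{\ell}\norm{X^\alpha}_\varepsilon .
\]
Summing over $k$ and over the transpositions, we obtain~\eqref{eq:word}.

{\bf 2.} Let $R_j$ be right multiplication by $X_j$. Let $S_j$ be the linear map which sends $X^\alpha$ to the ordered monomial with one more factor $X_j$. Both maps raise the order by at most one. If $D$ has order at most $\ell$, then
\[
\norm{S_jD}_\varepsilon\leqslant(\ell+1)\varepsilon^{a_j}\norm D_\varepsilon,\qquad
\norm{(R_j-S_j)D}_\varepsilon\leqslant2c\varepsilon(\ell+1)\varepsilon^{a_j}\norm D_\varepsilon,
\]
the second inequality by~\eqref{eq:word}. Now, $X^\beta X^\gamma$ is obtained by applying $\abs\gamma$ operators $R_j=S_j+(R_j-S_j)$ to $X^\beta$. Expand this product. The term which contains only the $S_j$ is $X^{\beta+\gamma}$. A term with $k$ factors of the second kind has norm at most
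\[
(2c\varepsilon)^k(\abs\beta+1)\cdots(\abs\beta+\abs\gamma)\,\varepsilon^{a\cdot\gamma}\norm{X^\beta}_\varepsilon=(2c\varepsilon)^k\norm{X^{\beta+\gamma}}_\varepsilon .
\]
The binomial formula completes the proof.
\end{proof}

\begin{definition}
Let $(e_1,\dots,e_p)$ be the canonical basis of $\Uf^p$. A \emph{monomial} is an element $m=X^\alpha e_i$; its order is $\abs m\coloneqq\abs\alpha$. We write $X^\beta e_j\prec X^\alpha e_i$ if
\[
\abs\beta<\abs\alpha,\qquad\text{or}\qquad\abs\beta=\abs\alpha\ \text{ and }\ a\cdot\beta+b_j>a\cdot\alpha+b_i .
\]
The \emph{leading monomial} of a non-zero $D\in\Uf^p$ is the largest monomial which occurs in $D$. A monomial is \emph{standard} if it is not the leading monomial of an element of $I$.
\end{definition}

The ordering is total, by the linear independence of the weights, and each monomial has finitely many predecessors. Recall that $X^\beta X^\gamma-X^{\beta+\gamma}$ has order less than $\abs{\beta+\gamma}$. Hence, if $D$ has leading monomial $X^\gamma e_i$, then $X^\beta D$ has leading monomial $X^{\beta+\gamma}e_i$, with the same coefficient.

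In the next result it is essential that the two maps do not depend on $\varepsilon$.

\begin{proposition}\label{prop:division}
There are $\C$-linear maps $\Qc\colon\Uf^p\to\Uf^q$ and $\Rc\colon\Uf^p\to\Uf^p$, and a number $\varepsilon_0>0$, with the following properties:
\begin{enumerate}
\item $D=\Qc(D)P+\Rc(D)$ for every $D\in\Uf^p$;
\item $\Rc(D)$ is a linear combination of standard monomials, and it vanishes if and only if $D\in I$;
\item for every $\varepsilon\leqslant\varepsilon_0$ there is $C_\varepsilon$ such that $\norm{\Qc(D)}'_{\varepsilon/2}\leqslant C_\varepsilon\norm D_\varepsilon$ for every $D\in\Uf^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf 1.} By Dickson's lemma, there are finitely many elements $g_\nu=B_\nu P$ of $I$, with leading coefficient $1$, such that every non-standard monomial $m$ is the leading monomial of some $X^\beta g_\nu$. Choose one such pair $(\beta,\nu)$ for each $m$. Define linear maps $T$, $\Qc_0$ and $\Rc_0$ by
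\[
\begin{array}{llll}
Tm=m-X^\beta g_\nu,\quad&\Qc_0m=X^\beta B_\nu,\quad&\Rc_0m=0\quad&\text{if $m$ is not standard},\\[2pt]
Tm=0,&\Qc_0m=0,&\Rc_0m=m&\text{if $m$ is standard}.
\end{array}
\]
Then $(1-T)D=\Qc_0(D)P+\Rc_0(D)$. Only monomials smaller than $m$ occur in $Tm$, so that $T$ is locally nilpotent and $1-T$ is invertible. Put
\[
\Qc\coloneqq\Qc_0(1-T)^{-1},\qquad\Rc\coloneqq\Rc_0(1-T)^{-1}.
\]
This gives the first assertion. The second one follows, because a non-zero combination of standard monomials cannot belong to $I$.

{\bf 2.} Let us estimate $T$. Take a non-standard monomial $m=X^{\beta+\gamma}e_i$, where $X^\gamma e_i$ is the leading monomial of the corresponding $g_\nu$. If $X^{\gamma'}e_{i'}$ is another monomial of $g_\nu$, then
\[
\frac{\norm{X^{\beta+\gamma'}e_{i'}}_\varepsilon}{\norm m_\varepsilon}=\frac{\abs{\beta+\gamma'}!}{\abs{\beta+\gamma}!}\,\varepsilon^{a\cdot(\gamma'-\gamma)+b_{i'}-b_i}.
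\]
If $\abs{\gamma'}=\abs\gamma$, the exponent of $\varepsilon$ is strictly positive. If $\abs{\gamma'}<\abs\gamma$, the quotient of the factorials is at most $1/\abs m$. Only finitely many exponents occur. By Lemma~\ref{lem:comm}, there are therefore $C,\delta,A>0$, independent of $m$ and $\varepsilon$, such that
\[
\norm{Tm}_\varepsilon\leqslant C\Big(\varepsilon+\varepsilon^\delta+\frac{\varepsilon^{-A}}{1+\abs m}\Big)\norm m_\varepsilon .
\]
Choose $\varepsilon_0\leqslant\frac1{2c}$ with $C(\varepsilon_0+\varepsilon_0^\delta)\leqslant\frac14$. For each $\varepsilon\leqslant\varepsilon_0$, we then have $\norm{Tm}_\varepsilon\leqslant\frac12\norm m_\varepsilon$ for all but finitely many monomials $m$.

{\bf 3.} Fix $\varepsilon\leqslant\varepsilon_0$, and choose $M\geqslant2$ so that
\begin{equation}\label{eq:inverse}
\norm{(1-T)^{-1}m}_\varepsilon\leqslant M\norm m_\varepsilon
\end{equation}
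for the finitely many exceptional monomials. Let $m$ be any other monomial, and assume~\eqref{eq:inverse} for its predecessors. Since $(1-T)^{-1}m=m+(1-T)^{-1}Tm$ and $\norm{\,\cdot\,}_\varepsilon$ is a weighted $\ell^1$ norm,
\[
\norm{(1-T)^{-1}m}_\varepsilon\leqslant\norm m_\varepsilon+M\norm{Tm}_\varepsilon\leqslant\Big(1+\frac M2\Big)\norm m_\varepsilon\leqslant M\norm m_\varepsilon .
\]
By induction,~\eqref{eq:inverse} holds for every monomial. Thus $(1-T)^{-1}$ is bounded for $\norm{\,\cdot\,}_\varepsilon$.

Finally, let $d$ bound the orders of the $B_\nu$. By Lemma~\ref{lem:comm}, there is $C'$, depending on $\varepsilon$ but not on $m$, such that
\[
\norm{\Qc_0m}'_{\varepsilon/2}\leqslant C'(1+\abs m)^d\norm m_{\varepsilon/2}\leqslant C'(1+\abs m)^d\,2^{-a_1\abs m}\norm m_\varepsilon .
\]
The factor in front of $\norm m_\varepsilon$ is bounded, whence the third assertion.
\end{proof}

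\section{Entire Solutions}

We now transpose Proposition~\ref{prop:division}. For $u\in\Oc$, define
\[
\abs u_\varepsilon\coloneqq\sup_\alpha\frac{\abs{(X^\alpha u)(e)}}{\norm{X^\alpha}_\varepsilon},
\]
so that $\abs{(Du)(e)}\leqslant\norm D_\varepsilon\abs u_\varepsilon$ for $D\in\Uf$.

\begin{lemma}\label{lem:dual}
The norms $\abs{\,\cdot\,}_\varepsilon$, $0<\varepsilon\leqslant\varepsilon_0$, define the topology of $\Oc$. A linear form on $\Uf$ which is bounded for each $\norm{\,\cdot\,}_\varepsilon$, $0<\varepsilon\leqslant\varepsilon_0$, is of the form $D\mapsto(Du)(e)$ for a unique $u\in\Oc$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, a power series $\sum t_\alpha z^\alpha$ is entire if and only if $\sup_\alpha\abs{t_\alpha}R^{\abs\alpha}$ is finite for every $R>0$, and these suprema define the topology of the entire functions. It suffices to apply this to $u\circ\Phi$, using~\eqref{eq:taylor} and the inequalities
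\[
\alpha!\,\varepsilon^{a_n\abs\alpha}\leqslant\norm{X^\alpha}_\varepsilon\leqslant\alpha!\,(n\varepsilon^{a_1})^{\abs\alpha}.\qedhere
\]
\end{proof}

\begin{theorem}\label{teo:solve}
There is a continuous linear map $\Gc\colon\Oc^q\to\Oc^p$ with the following properties:
\begin{enumerate}
\item $P\Gc f=f$ for every compatible $f\in\Oc^q$;
\item $\Pi\coloneqq1-\Gc P$ is a continuous projector of $\Oc^p$ onto the space of entire solutions.
\end{enumerate}
In addition, for every standard monomial $m$ there is an entire solution $u_m$ such that $(Du_m)(e)$ is the coefficient of $m$ in $\Rc(D)$, for every $D\in\Uf^p$. The $u_m$ span a dense subspace of the space of entire solutions, for the topology of $\Oc^p$.
\end{theorem}

\begin{proof}
For $f\in\Oc^q$, $D\in\Uf^p$ and $\varepsilon\leqslant\varepsilon_0$, Proposition~\ref{prop:division} gives
\[
\abs{(\Qc(D)f)(e)}\leqslant C_\varepsilon\norm D_\varepsilon\max_i\abs{f_i}_{\varepsilon/2}.
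\]
By Lemma~\ref{lem:dual}, there is a unique $\Gc f\in\Oc^p$ such that
\[
(D\,\Gc f)(e)=(\Qc(D)f)(e)\qquad(D\in\Uf^p),
\]
and $\Gc$ is continuous.

Assume that $f$ is compatible, and take $B\in\Uf^q$. Since $\Rc(BP)=0$, we have $(\Qc(BP)-B)P=0$. Hence $\Qc(BP)f=Bf$, and $(BP\Gc f)(e)=(Bf)(e)$. As $B$ is arbitrary, $P\Gc f=f$. Applying this to $f=Pu$, we get $P\Pi=0$. Since $\Pi$ fixes every entire solution, the second assertion follows.

Next, observe that $(D\,\Pi u)(e)=(\Rc(D)u)(e)$ for $u\in\Oc^p$. For a monomial $m=X^\alpha e_i$, let $v_m$ be the column whose $i$-th entry is $z^\alpha/\alpha!$ in the coordinates $\Phi$, and whose other entries vanish. Put $u_m\coloneqq\Pi v_m$. By~\eqref{eq:taylor}, $(Du_m)(e)$ is the coefficient of $m$ in $\Rc(D)$. In particular, $u_m=0$ unless $m$ is standard. The $v_m$ span a dense subspace of $\Oc^p$, so the last assertion follows from the continuity of $\Pi$.
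\end{proof}

\begin{corollary}
An element $D\in\Uf^p$ annihilates all entire solutions if and only if $D\in I$.
\end{corollary}

\begin{proof}
If $D\notin I$, some standard monomial $m$ occurs in $\Rc(D)$, and $(Du_m)(e)\neq0$. The converse is clear.
\end{proof}

\section{Property $(E)$}

Smoothing a truncated solution with a Gaussian gives an entire function which is almost a solution. In order to correct it by means of $\Gc$, we need the error to be small on a prescribed \emph{complex} compact set. We obtain this by working in coordinates in which the group is almost abelian.

\begin{lemma}\label{lem:smooth}
Let $P$ be a system, $\Omega$ a bounded open subset of $G$, and $Z$ a compact subset of $G_\C$. There is a compact set $K$, with $\overline\Omega\subseteq K\subseteq G$, which has the following property. For every distribution solution $u$ defined near $K$ there is a sequence $(w_j)$ in $\Oc^p$ such that:
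\begin{enumerate}
\item $w_j\to u$ in $\Dc'(\Omega)^p$; if $u$ is smooth, the convergence is uniform on $\Omega$ with all derivatives;
\item $Pw_j\to0$ uniformly on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} Use the linear coordinates given by an adapted basis contained in $\gf$. Let $\abs{\,\cdot\,}$ be the Euclidean norm, and put $\theta(z)\coloneqq\sum_kz_k^2$ for $z\in\gf_\C$. For $\eta>0$, let $A_\eta(z)\coloneqq(\eta^{a_k}z_k)_k$. The product
\[
z\cdot_\eta z'\coloneqq A_\eta\big((A_\eta^{-1}z)(A_\eta^{-1}z')\big)
\]
is the Baker--Campbell--Hausdorff product for the structure constants $\eta^{a_k-a_i-a_j}c_{ij}^k$. By~\eqref{eq:weights}, it converges to $z+z'$ locally uniformly on $\gf_\C\times\gf_\C$ as $\eta\to0$.

Put $\Sigma_\eta\coloneqq\{y\in G:1\leqslant\abs{A_\eta y}\leqslant2\}$. Since $A_\eta\to0$ uniformly on $Z$,
\[
A_\eta(zy^{-1})=(A_\eta z)\cdot_\eta(-A_\eta y)=-A_\eta y+o(1)
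\]
uniformly for $z\in Z$ and $y\in\Sigma_\eta$. We may therefore fix $\eta$ so that $\abs{A_\eta y}<1$ on $\overline\Omega$ and
\begin{equation}\label{eq:phase}
\operatorname{Re}\theta\big(A_\eta(zy^{-1})\big)\geqslant\tfrac12\qquad(z\in Z,\ y\in\Sigma_\eta).
\end{equation}

{\bf 2.} Define $K\coloneqq\{y\in G:\abs{A_\eta y}\leqslant2\}$. Take $\chi\in C_c^\infty(G)$, supported in the interior of $K$ and equal to $1$ near $\{\abs{A_\eta y}\leqslant1\}$. Let
\[
\varphi_j(z)\coloneqq(\det A_\eta)\,(j/\pi)^{n/2}\exp\big(-j\,\theta(A_\eta z)\big).
\]
These functions are entire, and their restrictions to $G$ form an approximate identity. For a compactly supported distribution $v$ on $G$, the function $\varphi_j*v$ extends to the entire function $z\mapsto\langle v,\,y\mapsto\varphi_j(zy^{-1})\rangle$. Thus $w_j\coloneqq\varphi_j*(\chi u)$ is entire, and it satisfies the first assertion.

We have $Pw_j=\varphi_j*P(\chi u)$ on $G$, hence on $G_\C$. The distribution $P(\chi u)$ has finite order $d$, and it is supported in the interior of $\Sigma_\eta$. By~\eqref{eq:phase},
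\[
\sup_Z\abs{Pw_j}\leqslant Cj^{d+n/2}e^{-j/2},
\]
which tends to $0$.
\end{proof}

\begin{theorem}\label{teo:E}
Every system satisfies property $(E)$. More precisely, for every bounded open set $\Omega\subseteq G$ there is a compact set $K$, with $\overline\Omega\subseteq K\subseteq G$, such that every distribution solution $u$ defined near $K$ is the limit in $\Dc'(\Omega)^p$ of a sequence of entire solutions. If $u$ is smooth, the convergence is uniform on $\Omega$ with all derivatives.
\end{theorem}

\begin{proof}
Let $Z_0$ be a compact neighbourhood of $\overline\Omega$ in $G_\C$. Since $\Gc$ is continuous, there are a compact set $Z\subseteq G_\C$ and a constant $C$ such that $\sup_{Z_0}\abs{\Gc f}\leqslant C\sup_Z\abs f$ for all $f\in\Oc^q$. Take $K$ and $(w_j)$ as in Lemma~\ref{lem:smooth}. Then $\Gc Pw_j\to0$ uniformly on $Z_0$, hence uniformly on $\Omega$ with all derivatives. The entire solutions $\Pi w_j=w_j-\Gc Pw_j$ therefore converge to $u$ as stated. Property $(E)$ follows, since $\Omega$ is arbitrary.
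\end{proof}

Lewy's example shows that the closure cannot be omitted in the next result.

\begin{corollary}\label{cor:range}
The closure of $P\,C^\infty(G)^p$ in $C^\infty(G)^q$ is the space of smooth compatible data.
\end{corollary}

\begin{proof}
The compatible data form a closed subspace which contains the range of $P$. Since $\Uf$ is left Noetherian, the module $\{B\in\Uf^q:BP=0\}$ is finitely generated, so the compatible data are the solutions of a system. By Theorem~\ref{teo:E} they are limits of entire compatible data, and these belong to $P\,\Oc^p$ by Theorem~\ref{teo:solve}.
\end{proof}

\section{Property $(P)$}

We first consider a homogeneous group, that is, a group $G$ endowed with automorphisms $x\mapsto r\cdot x$, $r>0$, which are given in suitable linear coordinates by $r\cdot x=(r^{d_k}x_k)_k$ with all $d_k>0$. An operator $D\in\Uf$ is homogeneous of degree $d$ if $D[v(r\,\cdot\,)]=r^d(Dv)(r\,\cdot\,)$ for all $v$ and $r$.

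\begin{definition}
A system $P=(P_{ij})$ on a homogeneous group is \emph{homogeneous} if there are real numbers $s_i,t_j$ such that each $P_{ij}$ is zero or homogeneous of degree $s_i-t_j$.
\end{definition}

\begin{theorem}\label{teo:P}
Every homogeneous system satisfies property $(P)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{teo:E}, it suffices to approximate an entire solution $u$. Grouping the terms of its Taylor series, write $u=\sum_\mu u^{(\mu)}$ in $\Oc^p$, where the $j$-th entry of $u^{(\mu)}$ is a homogeneous polynomial of degree $\mu-t_j$, or zero. The $i$-th entry of $Pu^{(\mu)}$ is then the homogeneous part of degree $\mu-s_i$ of $(Pu)_i=0$. Hence each $u^{(\mu)}$ is a polynomial solution.
\end{proof}

\begin{remark}
Some hypothesis is needed here, even if we allow sums of polynomials times characters. Let $X$ span the centre of the Heisenberg algebra. It acts locally nilpotently on such sums, so none of them, except $0$, solves $Xu=u$. This equation nevertheless has non-zero entire solutions. We do not know a characterization of $(P)$ for general non-homogeneous systems.
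\end{remark}

We now return to an arbitrary $G$ and consider a single operator. If $\zeta$ is a linear form on $\gf_\C$ which vanishes on $[\gf,\gf]$, then $e^\zeta$ is a character of $G$. For $P\in\Uf$, we define the number $P(\zeta)$ by $Pe^\zeta=P(\zeta)e^\zeta$.

\begin{theorem}\label{teo:exp}
Let $P\in\Uf$ have order $d\geqslant1$. Assume that there is a linear form $\xi$ on $\gf_\C$, vanishing on $[\gf,\gf]$, such that the polynomial $\tau\mapsto P(\tau\xi)$ has degree $d$. Then the solutions of the form $w\,e^{\tau\xi}$, where $w$ is a polynomial and $P(\tau\xi)=0$, span a dense subspace of the solutions in each of the spaces $\Oc$, $C^\infty(G)$ and $\Dc'(G)$.
\end{theorem}

The hypothesis holds for every elliptic $P$, and for every sub-Laplacian with arbitrary left-invariant terms of lower order.

\begin{proof}
{\bf 1.} Choose an adapted basis with $\xi(X_1)=1$ and $\xi(X_k)=0$ for $k\geqslant2$. The coefficient of $X_1^d$ in $P$ is that of $\tau^d$ in $P(\tau\xi)$, and we may assume that it is $1$. Since $a_1$ is the smallest of the $a_k$, the leading monomial of $P$ is $X_1^d$. It follows that $X^\alpha$ is standard if and only if $\alpha_1<d$. In the proof of Proposition~\ref{prop:division} we may thus take
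\[
TX^\alpha=X^\alpha-X^{(\alpha_1-d,\alpha_2,\dots,\alpha_n)}P\qquad(\alpha_1\geqslant d).
\]

Give weight $0$ to the letter $X_1$ and weight $a_k$ to $X_k$ for $k\geqslant2$. Let $F_t$ be the span of the $X^\alpha$ of total weight at least $t$. By~\eqref{eq:weights}, reordering a word produces only words of the same or larger weight, so $F_t$ is a two-sided ideal. The above formula shows that $T(F_t)\subseteq F_t$. Consequently, $\Rc(F_t)\subseteq F_t$.

{\bf 2.} Let $m$ be a standard monomial, and take $t$ larger than its weight. By~{\bf 1}, $(Du_m)(e)=0$ for every $D$ in $J\coloneqq F_t+\Uf P$. Since $J$ is a left ideal and $u_m$ is entire, $Du_m=0$ for every $D\in J$. Only finitely many standard monomials have weight less than $t$, so $J$ has finite codimension. Hence $V\coloneqq\Uf u_m$ is finite-dimensional, and $X_2,\dots,X_n$ act nilpotently on it.

As $\gf_\C$ is nilpotent, $V$ is the direct sum of its generalized weight spaces $V_\zeta$. These are submodules, and on $V_\zeta$ the operators $X-\zeta(X)$, $X\in\gf_\C$, are simultaneously strictly triangular. Each weight $\zeta$ vanishes on $X_2,\dots,X_n$, so that $\zeta=\tau\xi$ for some $\tau\in\C$.

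Let $v$ be a non-zero component of $u_m$ in some $V_\zeta$. Then $Pv=0$. Since $P-P(\zeta)$ is nilpotent on $V_\zeta$, we get $P(\zeta)=0$. Moreover, $X^\alpha(e^{-\zeta}v)=0$ as soon as $\abs\alpha\geqslant\dim V$, so $e^{-\zeta}v$ is a polynomial by~\eqref{eq:taylor}. Thus $u_m$ is a finite sum of solutions of the stated form. Theorems~\ref{teo:solve} and~\ref{teo:E} complete the proof.
\end{proof}

\begin{corollary}\label{cor:sub}
Every sub-Laplacian on $G$ satisfies property $(P)$. The harmonic polynomials are also dense among the harmonic functions in $\Oc$.
\end{corollary}

\begin{proof}
Take a real linear form $\xi\neq0$ on $\gf$ which vanishes on $[\gf,\gf]$. Then $\Lc(\tau\xi)=-\tau^2\sum_j\xi(Y_j)^2$. The sum is non-zero because the $Y_j$ generate $\gf$. Hence Theorem~\ref{teo:exp} applies, and the only root is $\tau=0$.
\end{proof}

\section{Approximation on Compact Sets}\label{sec:runge}

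In this section, $\Lc$ is a sub-Laplacian on $G$. We use the following known facts.
\begin{itemize}
\item $\Lc$ is hypoelliptic~\cite{Hormander}.
\item Harmonic functions satisfy the maximum principle. Since the coefficients of $\Lc$ are analytic, a harmonic function on a connected open set which vanishes near one point vanishes identically~\cite{Bony}.
\item We have $e^{-t\Lc}\varphi=\varphi*h_t$, where $h_t$ is a smooth probability density with $h_t(x^{-1})=h_t(x)$. Moreover, $\norm{h_t}_\infty\leqslant Ct^{-n/2}$ for $t\geqslant1$, because the exponent of volume growth of $G$ is at least $n$~\cite[Chapter~IV]{VSC}.
\end{itemize}
If $n\geqslant3$, it follows that $\Gamma\coloneqq\int_0^\infty h_t\,\mathrm{d}t$ belongs to $L^1(G)+L^\infty(G)$ and is symmetric. It satisfies $\varphi=(\Lc\varphi)*\Gamma$ for $\varphi\in C_c^\infty(G)$, and $\Lc\Gamma=\delta_e$. We take its representative which is smooth away from $e$.

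The next proof combines our previous results with the duality argument of P.~D.~Lax~\cite{Lax} and Malgrange~\cite{Malgrange}.

\begin{theorem}\label{teo:runge}
Let $K$ be a compact subset of $G$ whose complement has no bounded component. Then every function which is harmonic near $K$ is a uniform limit on $K$ of harmonic polynomials.
\end{theorem}

\begin{proof}
If $n\leqslant2$, then $G$ is abelian. The statement is trivial for $n=1$, and it is Walsh's theorem for $n=2$ (cf.~\cite[Chapter~1]{Gardiner}).

Assume that $n\geqslant3$, and let $\nu$ be a complex measure on $K$ which annihilates the harmonic polynomials. By Theorem~\ref{teo:E} and Corollary~\ref{cor:sub}, there is a compact set $K'\supseteq K$ such that $\nu$ annihilates every function harmonic near $K'$. Therefore, the function
\[
v(y)\coloneqq\int_K\Gamma(y^{-1}x)\,\mathrm{d}\nu(x)\qquad(y\notin K)
\]
vanishes outside $K'$. It is harmonic on $G\setminus K$, by the symmetry of $\Gamma$. Every component of $G\setminus K$ meets $G\setminus K'$, so $v=0$ by unique continuation.

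Let $u$ be harmonic near $K$, and take $\varphi\in C_c^\infty(G)$ equal to $u$ near $K$. The support of $\Lc\varphi$ does not meet $K$, so that
\[
\int_Ku\,\mathrm{d}\nu=\int_K(\Lc\varphi)*\Gamma\,\mathrm{d}\nu=\int_{G\setminus K}(\Lc\varphi)(y)\,v(y)\,\mathrm{d}y=0.
\]
The Hahn--Banach theorem gives the result.
\end{proof}

As an application we obtain unique continuation at infinity, which on $\R^n$ comes from the Kelvin transform.

\begin{corollary}
Assume that $n\geqslant3$. Let $u$ be harmonic outside a compact set, and assume that $u(x)=O(\abs x^{-k})$ at infinity for every $k$. Then $u$ vanishes outside a compact set.
\end{corollary}

\begin{proof}
Take $w\in C^\infty(G)$ equal to $u$ outside a compact set, and a closed Euclidean ball $K$ which contains the support of $f\coloneqq\Lc w$. Let $H$ be a harmonic polynomial, and let $\chi\in C^\infty_c(G)$ be equal to $1$ near $e$. For $R\geqslant1$, put $\chi_R(x)\coloneqq\chi(x/R)$. The functions $\Lc(\chi_RH)$ have a common polynomial bound and tend to $0$ pointwise. Hence
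\[
\int_GfH=\lim_{R\to\infty}\int_Gw\,\Lc(\chi_RH)=0.
\]
By Theorem~\ref{teo:runge}, $f*\Gamma$ vanishes outside $K$. The function $w-f*\Gamma$ is harmonic on $G$ and tends to $0$ at infinity, so it is zero by the maximum principle.
\end{proof}

\section{Property $(HD)$}\label{sec:HD}

In this section, $G$ is a stratified group with its canonical dilations and homogeneous dimension $Q$, and the $Y_j$ form a basis of the first layer of $\gf$.

\begin{definition}
A \emph{gauge} is a continuous function $N\colon G\to[0,\infty)$ which vanishes only at $e$ and satisfies $N(r\cdot x)=rN(x)$. We put $B_r\coloneqq\{N<r\}$ and $S\coloneqq\{N=1\}$. We denote by $\sigma$ the finite measure on $S$ such that
\begin{equation}\label{eq:polar}
\int_Gf(x)\,\mathrm{d}x=\int_0^\infty\int_Sf(r\cdot x)\,\mathrm{d}\sigma(x)\,r^{Q-1}\,\mathrm{d}r
\end{equation}
for every positive Borel function $f$ (cf.~\cite[Chapter~1]{FS}). Following~\cite{Maiale}, we say that $N$ satisfies $(HD)$ if the restrictions of the harmonic polynomials are dense in $L^2(S,\sigma)$.
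\end{definition}

Let $(W_t)_{t\geqslant0}$ be the diffusion on $G$ with generator $-\Lc$, started at $e$ (cf.~\cite{Hunt}). Its paths are continuous, $xW_t$ has density $y\mapsto h_t(x^{-1}y)$, and $(r\cdot W_{t/r^2})_t$ has the same law as $(W_t)_t$. For $x\in G$, define
\[
\tau(x)\coloneqq\inf\{t>0:N(xW_t)>N(x)\}.
\]

The following lemma replaces all regularity assumptions on $S$. It is a stochastic form of the classical fact that the strict approximate maxima of a measurable function form a negligible set.

\begin{lemma}\label{lem:stable}
For $\sigma$-almost every $x\in S$, we have $\tau(x)=0$ almost surely.
\end{lemma}

\begin{proof}
By Blumenthal's zero-one law, $\mathbb{P}(\tau(x)=0)$ is either $0$ or $1$. Let $E$ be the set of $x\in G$ for which it is $0$. The infimum which defines $\tau(x)$ may be taken over rational times, so $E$ is a Borel set. By scaling, it is dilation-invariant. In view of~\eqref{eq:polar}, it suffices to show that every bounded Borel subset $F$ of $E$ has Haar measure $\abs F=0$.

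The level sets of $N$ are negligible by~\eqref{eq:polar}. Thus $N(x)\neq N(y)$ for almost every $(x,y)\in G\times G$. Since $h_t(x^{-1}y)$ is symmetric in $x$ and $y$,
\[
\langle e^{-t\Lc}\mathbf{1}_F,\mathbf{1}_F\rangle
=2\int_F\int_F\mathbf{1}_{\{N(y)>N(x)\}}\,h_t(x^{-1}y)\,\mathrm{d}y\,\mathrm{d}x
\leqslant2\int_F\mathbb{P}(\tau(x)\leqslant t)\,\mathrm{d}x .
\]
As $t\to0$, the left-hand side tends to $\abs F$. The right-hand side tends to $0$ by dominated convergence, because $F\subseteq E$.
\end{proof}

\begin{theorem}\label{teo:HD}
Let $N$ be any gauge on a stratified group. Then:
\begin{enumerate}
\item for every $\varphi\in C(S)$ there is a sequence of harmonic polynomials which is uniformly bounded on $S$ and converges to $\varphi$ $\sigma$-almost everywhere;
\item the harmonic polynomials are dense in $L^s(S,\sigma)$ for $1\leqslant s<\infty$; in particular, $N$ satisfies $(HD)$;
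\item a function $\varphi\in C(S)$ is a uniform limit of harmonic polynomials if and only if it has a continuous extension to $\overline{B_1}$ which is harmonic in $B_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\overline{B_1}=\{N\leqslant1\}$ is compact. If $x$ lies outside it, so does the unbounded curve $\{r\cdot x:r\geqslant1\}$. Hence Theorem~\ref{teo:runge} applies to $\overline{B_1}$.

{\bf 1.} Extend $\varphi$ to a bounded continuous function on $G$. For $r>1$ and $x\in G$, define
\[
\tau_r(x)\coloneqq\inf\{t\geqslant0:N(xW_t)\geqslant r\},\qquad u_r(x)\coloneqq\mathbb{E}\,\varphi(xW_{\tau_r(x)}).
\]
The time $\tau_r(x)$ is almost surely finite, since $\mathbb{P}(\tau_r(x)>t)\leqslant\abs{B_r}\norm{h_t}_\infty$. Clearly $\abs{u_r}\leqslant\norm\varphi_\infty$.

We recall why $u_r$ is harmonic in $B_r$. By the Markov property and the usual estimate for the exit time of a diffusion with smooth coefficients,
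\[
\abs{u_r(x)-(e^{-t\Lc}u_r)(x)}\leqslant2\norm\varphi_\infty\,\mathbb{P}(\tau_r(x)\leqslant t)=o(t)\qquad(t\to0),
\]
uniformly on compact subsets of $B_r$. Thus $u_r$ is continuous in $B_r$. For $\psi\in C_c^\infty(B_r)$, the functions $t^{-1}(\psi-e^{-t\Lc}\psi)$ converge to $\Lc\psi$ in $L^1(G)$. By symmetry, the same estimate then gives $\int u_r\,\Lc\psi=0$, and hypoellipticity applies.

Now take $x\in S$ such that $\tau(x)=0$ almost surely. Almost every path has arbitrarily small times $t$ with $N(xW_t)>1$, and $\tau_r(x)\leqslant t$ whenever $1<r\leqslant N(xW_t)$. Therefore $\tau_r(x)\to0$ almost surely as $r\to1^+$, and $u_r(x)\to\varphi(x)$. By Lemma~\ref{lem:stable}, this holds for $\sigma$-almost every $x\in S$.

By Theorem~\ref{teo:runge}, for every $j\geqslant1$ there is a harmonic polynomial $H_j$ such that $\abs{H_j-u_{1+1/j}}\leqslant1/j$ on $\overline{B_1}$. The sequence $(H_j)$ has the required properties.

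{\bf 2.} This follows from~{\bf 1}, by dominated convergence and the density of $C(S)$ in $L^s(S,\sigma)$.

{\bf 3.} Assume that $\varphi$ has such an extension $u$. For $r<1$, the function $u(r\,\cdot\,)$ is harmonic in $B_{1/r}$, so it is a uniform limit of harmonic polynomials on $\overline{B_1}$ by Theorem~\ref{teo:runge}. It converges to $u$ uniformly on $\overline{B_1}$ as $r\to1^-$. Conversely, if a sequence of harmonic polynomials converges uniformly on $S$, it converges uniformly on $\overline{B_1}$ by the maximum principle, and its limit is harmonic in $B_1$.
\end{proof}

\begin{remark}
The second assertion cannot be strengthened to uniform density for all gauges. Already in $\R^3$, a gauge ball may have a radial Lebesgue spine, and then the third assertion excludes some continuous $\varphi$.
\end{remark}

We conclude with the resulting expansion in spherical harmonics. Let $V_k$ be the space of restrictions to $S$ of the harmonic polynomials of homogeneous degree at most $k$, and put $V_{-1}\coloneqq\{0\}$. Maiale~\cite{Maiale} proved that $V_k\ominus V_{k-1}$ has the same dimension as the space of harmonic polynomials which are homogeneous of degree $k$, and that these spaces decompose the closure of $\bigcup_kV_k$ in $L^2(S,\sigma)$. Theorem~\ref{teo:HD} identifies this closure.

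\begin{corollary}
For every stratified group and every gauge, $L^2(S,\sigma)$ is the Hilbert sum of the spaces $V_k\ominus V_{k-1}$, $k\in\N$.
\end{corollary}

\end{document}
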